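\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Hall}{\mathcal U}
\newcommand{\act}[2]{{}^{#1}#2}

\numberwithin{equation}{section}
\title[Locally finite groups and skew braces]{Hall's universal group and multiplicative solubility of skew braces}
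\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T25; Secondary 20F50, 20E32, 20F19}
\keywords{Skew brace, Byott's conjecture, locally finite group, Hall's universal group, metabelian group, holomorph}

\begin{document}

\begin{abstract}
We prove that Hall's universal group, which is simple and contains
every finite group, is the multiplicative group of a skew brace
whose additive group is locally finite, metabelian and locally
supersoluble. In contrast, if both groups of a skew brace are
locally finite and the additive group is locally nilpotent, then
the multiplicative group is locally soluble.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{skew brace} is a set $B$ carrying two group laws, $+$ and
$\cdot$, which are linked by the identity
\[
 a\cdot(b+c)=(a\cdot b)-a+(a\cdot c).
\]
One refers to $(B,+)$ as the \emph{additive} group and to
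$(B,\cdot)$ as the \emph{multiplicative} group. The notion is due
to Guarnieri and Vendramin~\cite{GV} and extends that of a
brace~\cite{Rump}. It is a basic tool for set-theoretic solutions
of the Yang--Baxter equation, and it encodes the regular subgroups
of holomorphs that govern Hopf--Galois theory~\cite{SV}.
In this paper skew braces may be infinite.

Much work has gone into deciding when solubility passes from the
additive to the multiplicative group. For finite $B$, this happens
when $(B,+)$ is abelian~\cite{ESS} or nilpotent~\cite{Byott2015,SV}.
Damele~\cite{Damele} recently proved, by means of determinant
characters, that it happens whenever $(B,+)'$ is nilpotent, and
hence whenever $(B,+)$ is metabelian or supersoluble.
\emph{Byott's conjecture}, that solubility of $(B,+)$ is always
enough, was refuted by Di Matteo, Ferrara and Trombetti~\cite{DFT}.
Its failure is nevertheless tightly constrained. The multiplicative
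group of a finite counterexample must involve
$\GL_3(2)$~\cite[Corollary~3.3]{Byott2024}, and it cannot be
simple~\cite{Byott2004}.

For infinite skew braces the question is
\cite[Problem~19.90(a)]{Kourovka}, and Nasybullov~\cite{Nasybullov}
answered it with examples whose additive group is abelian and whose
multiplicative group is insoluble. These multiplicative groups are
restricted direct products of groups of triangular matrices, so
they are still locally soluble. Positive results hold for two-sided
skew braces~\cite{DameleTS} and for connected locally compact
ones~\cite{DL}.

The natural place to test the finite theorems is the class of
locally finite groups. There the theorems of Burnside and of Feit
and Thompson remain true, with ``locally soluble'' in place of
``soluble''. The criteria for skew braces do not transfer in this
formal way, because finitely many elements may generate an infinite
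subbrace even when both groups are locally finite. We determine
which of the criteria above survive.

Recall that \emph{Hall's universal group} $\Hall$ is the unique
countable locally finite group in which every finite group embeds
and any two isomorphic finite subgroups are conjugate. It is simple
and contains every countable locally finite group; see \cite{Hall}
and \cite[Chapter~6]{KW}. Our main result shows that Byott's
conjecture fails for locally finite groups with no restriction at
all on the finite groups involved.

\begin{maintheorem}\label{thm:A}
There is a skew brace $B$ such that $(B,\cdot)\simeq\Hall$ and
$(B,+)$ is locally finite, metabelian and locally supersoluble.
\end{maintheorem}

In fact every finite subgroup of $(B,+)$ embeds in a direct product
of dihedral groups. Thus the metabelian criterion, the supersoluble
criterion and the exclusion of simple multiplicative groups all
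fail in one example. The abelian and nilpotent criteria do survive.

\begin{maintheorem}\label{thm:B}
Let $B$ be a skew brace whose two groups are locally finite.
If $(B,+)$ is locally nilpotent, then $(B,\cdot)$ is locally soluble.
\end{maintheorem}

By \cite{Damele}, the skew brace of Theorem~\ref{thm:A} cannot be a
union of finite subbraces. We obtain it instead as a limit of finite
affine actions which are free but not transitive. The main task is
to join two orbits of such an action while keeping it finite and
free. For this we place an affine space over $\F_p$ inside a
truncated polynomial algebra. There its points keep their affine
relations but become multiplicatively independent modulo $p$, and
multiplication by $y/x$ joins $x$ to $y$. The non-commutativity of
$(B,+)$ is needed at just one step, where it replaces the acting
group by a subgroup of odd order. Theorem~\ref{thm:A} uses the
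Feit--Thompson theorem. The classification of finite simple groups
is used only for Theorem~\ref{thm:B}.

\begin{introcorollary}
Every countable locally finite group embeds in the multiplicative
group of a skew brace whose two groups are locally finite and whose
additive group is metabelian.
\end{introcorollary}

The construction also controls the primes that occur.

\begin{introcorollary}
Let $F$ be a finite group and let $n$ be the product of the primes
dividing $2|F|$. There is a skew brace whose additive group is
metabelian of exponent dividing $n$, and whose multiplicative group
is locally finite, contains $F$, and involves only primes
dividing~$n$.
\end{introcorollary}

For $F=A_5$ this gives an additive group of exponent $30$ and a
multiplicative group which is not locally soluble and has no element
of order $7$. So the special role of $\GL_3(2)$ also depends on
finiteness.

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:A} to two
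statements about finite groups, and proves the corollaries and
Theorem~\ref{thm:B}. Section~\ref{sec:joining} shows how to join
orbits in an affine space. Section~\ref{sec:enlargements} adapts
induction and joining to metabelian groups, and
Section~\ref{sec:main} finishes the proof of Theorem~\ref{thm:A}.

\section{Preliminaries and reduction}\label{sec:prelim}

\subsection{Skew braces and affine maps}
In a skew brace $B$, the formula $\lambda_a(b)=-a+(a\cdot b)$ defines
a homomorphism $\lambda:(B,\cdot)\to\Aut(B,+)$; see \cite{GV}.

A map $f$ between groups is \emph{affine} if
\[
 f(xy^{-1}z)=f(x)f(y)^{-1}f(z)
\]
for all $x,y,z$. Homomorphisms, left and right translations, and
their composites are affine. Suppose that a group $G$ acts regularly
on a group $(B,+)$ by affine maps $b\mapsto g*b$. Then
\begin{equation}\label{eq:regular}
 (g*0)\cdot b=g*b
\end{equation}
defines a group law on $B$ with $(B,\cdot)\simeq G$. Since
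$g*(b+c)=(g*b)-(g*0)+(g*c)$, the triple $(B,+,\cdot)$ is a skew brace.

\subsection{Finite models}
Let $G$ be a finite group. An \emph{affine $G$-module} is a finite
abelian group $M$ on which $G$ acts by affine maps. We write
\[
 g*m=gm+c(g),
\]
where $m\mapsto gm$ is the \emph{linear part} of the action and
$c(g)=g*0$ satisfies $c(gh)=c(g)+gc(h)$. Orbits, fixed points and
the stabilisers $G_m$ in an affine module always refer to $*$.
Each primary component $M_p$ is an affine $G$-module, with
$(g*m)_p=g*m_p$. We call $M$ \emph{$p$-free} if no element of order
$p$ has a fixed point on $M$. If $G\leq H$, an affine $H$-module
\emph{extends} $M$ if it contains $M$ as a subgroup and the two
actions of $G$ agree on $M$.

\begin{definition}\label{def:model}
A \emph{model} $(G,V,W)$ consists of a finite group $G$, affine
$G$-modules $V$ and $W$, and an action $w\mapsto\act vw$ of $V$ on
$W$ by automorphisms, such that:
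\begin{enumerate}
\item[(M1)] $V$ is an elementary abelian $2$-group, and $W$ has odd
squarefree exponent;
\item[(M2)] $g(\act vw)=\act{gv}{(gw)}$ for all $g\in G$, $v\in V$
and $w\in W$;
\item[(M3)] $V$ is $2$-free, and $W_p$ is $p$-free for every odd
prime $p$.
\end{enumerate}
\end{definition}

To a model we attach the group $N=W\rtimes V$, with product
$(w,v)(w',v')=(w+\act v{w'},v+v')$. We let $G$ act on the set $N$ by
\[
 g*(w,v)=(g*w,g*v)=(g*0,0)\,(gw,gv)\,(0,g*0).
\]
By (M2) the map $(w,v)\mapsto(gw,gv)$ is an automorphism of $N$, so
$G$ acts by affine maps. By (M3) no element of prime order has a
fixed point. Hence the action is free and $|G|$ divides $|N|$.
By (M1), $W$ is a direct sum of $V$-invariant subgroups of prime
order. Therefore $N$ embeds in a direct product of dihedral groups,
and is metabelian and supersoluble.

An \emph{enlargement} of $(G,V,W)$ is a model $(G',V',W')$ with
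$G\leq G'$, together with an injective $G$-equivariant affine map
\[
 j:N\longrightarrow N'=W'\rtimes V'.
\]
(From now on a dash never denotes a derived subgroup.)
Enlargements can be composed, and points in one $G$-orbit are sent
to points in one $G'$-orbit.

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:proofA}
The theorem follows from the next two statements. They are proved in
Sections~\ref{sec:enlargements} and~\ref{sec:main}, respectively.

\begin{proposition}\label{prop:overgroup}
Let $(G,V,W)$ be a model and let $H$ be a finite group containing $G$.
There is an enlargement $(H,V',W')$ such that:
\begin{enumerate}
\item every prime divisor of $|W'|$ divides $|W||H|$;
\item $V'$ extends $V$, the map $j$ preserves the second coordinate,
and $(h*V)\cap V=\emptyset$ for all $h\in H\setminus G$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:main}
Let $(G,V,W)$ be a model and let $n_1,n_2\in N$. There is an
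enlargement $(G',V',W')$ in which $j(n_1)$ and $j(n_2)$ lie in the
same orbit, and such that every prime divisor of $|W'|$ divides $|W|$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We construct models $(G_i,V_i,W_i)$, each an enlargement of the one
before. The first is obtained from the trivial model by
Proposition~\ref{prop:overgroup}, with $G_0=\Sym(3)$. Given the
$i$th model, apply Proposition~\ref{prop:main} finitely many times,
until the image of $N_i$ lies in a single orbit. Let $H_i$ be the
acting group of the resulting model. Embed $H_i$ in
$G_{i+1}=\Sym(H_i)$ by its regular representation, and apply
Proposition~\ref{prop:overgroup} to obtain the next model.

The group $G=\bigcup_iG_i$ is countable and locally finite. As in
Hall's original construction~\cite{Hall}, it contains symmetric
groups of unbounded degree, and isomorphic subgroups of $G_i$ act
semiregularly on $H_i$ and so are conjugate in $G_{i+1}$.
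Thus $G\simeq\Hall$.

Let $B$ be the direct limit of the sets $N_i$, and regard each $N_i$
as a subset of $B$. The group $G$ acts on $B$. The action is free
because each $G_i$ acts freely on $N_i$, and it is transitive
because each $N_i$ lies in one orbit. The connecting maps are
affine, so the operations $xy^{-1}z$ on the groups $N_i$ define a
$G$-invariant ternary operation on $B$. Fix $o\in N_0$ and put
\[
 x+y=xo^{-1}y.
\]
On each $N_i$ this is a group law, and $x\mapsto xo^{-1}$ is an
isomorphism from $(N_i,+)$ onto the group $N_i$. Moreover
$x-y+z=xy^{-1}z$. Hence $(B,+)$ is a locally finite, metabelian and
locally supersoluble group on which $G$ acts regularly by affine
maps. Now \eqref{eq:regular} gives the required skew brace.
\end{proof}

\subsection{Consequences of the construction}

\begin{corollary}\label{cor:embedding}
Every countable locally finite group embeds in the multiplicative
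group of a skew brace whose two groups are locally finite and whose
additive group is metabelian.
\end{corollary}
\begin{proof}
Such a group embeds in $\Hall$, so Theorem~\ref{thm:A} applies.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $F$ be a finite group and let $n$ be the product of the primes
dividing $2|F|$. There is a skew brace whose additive group is
metabelian of exponent dividing $n$, and whose multiplicative group
is locally finite, contains $F$, and involves only primes
dividing~$n$.
\end{corollary}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:A} with $G_0=F$, omitting the
passage to symmetric groups. Every prime divisor of $|W_i|$ then
divides $|F|$, so $N_i$ has exponent dividing $n$ by (M1). The last
assertion holds because $|G_i|$ divides $|N_i|$.
\end{proof}

If $F=A_5$, two generators of $F$ generate a subbrace with
metabelian additive group and insoluble multiplicative group.
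By \cite{Damele} this subbrace is infinite, although both of its
groups are locally finite.

\subsection{Proof of Theorem~\ref{thm:B}}
As in the finite case~\cite{ESS,Byott2015}, we use P.~Hall's theorem
that a finite group having a Hall $p'$-subgroup for every prime $p$
is soluble~\cite[9.1.8]{Robinson}. We also use the fact that, for a
finite set of primes $\pi$, there are only finitely many finite
simple $\pi$-groups. This follows from the classification: the
degree of an alternating group and the characteristic of a group of
Lie type are bounded in terms of $\pi$, and Zsigmondy's theorem then
bounds the rank and the size of the field.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $(B,+)$ is the direct sum of its primary components $B_p$.
For a set of primes $\pi$, let $B_\pi$ be the sum of the $B_p$ with
$p\in\pi$. It is $\lambda$-invariant, hence closed under
multiplication, and so is a subgroup of the periodic group
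$(B,\cdot)$.

We claim that $(B_\pi,\cdot)$ is a $\pi$-group. Let $b\in B_\pi$
have prime multiplicative order $r$, and let $C$ be the additive
subgroup generated by the elements $\lambda_b^i(b)$ with $0\leq i<r$.
Then $C$ is a finite $\pi$-group and $b\cdot C=b+\lambda_b(C)=C$.
Thus $r$ divides $|C|$, which proves the claim. Also, the identity
$x+y=x\cdot\lambda_x^{-1}(y)$ gives
\begin{equation}\label{eq:factorisation}
 B_\pi=B_p\cdot B_{\pi\setminus\{p\}}\qquad(p\in\pi).
\end{equation}

Suppose that $(B,\cdot)$ is not locally soluble. Then it has a finite
perfect subgroup $F\neq1$, and $F\leq\Gamma=(B_\pi,\cdot)$ for some
finite $\pi$. Let $K$ be the normal closure of $F$ in $\Gamma$, and
choose $m$ so that all finite simple $\pi$-groups embed in $\Sym(m)$.

Let $D$ be a finite subgroup with $F\leq D\leq K$. Then $D$ lies in
the normal closure $F^E$ of $F$ in some finite subgroup $E$ of
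$\Gamma$ containing $F$. A homomorphism from $F^E$ onto a simple
group is non-trivial on some $E$-conjugate of $F$. After composing
with a conjugation, we may assume it is non-trivial on $F$. So the
set of homomorphisms $D\to\Sym(m)$ that are non-trivial on $F$ is
finite and non-empty. These sets form an inverse system under
restriction, and its limit is non-empty by compactness. We obtain a
homomorphism $\theta:K\to\Sym(m)$ with $\theta(F)\neq1$.
In particular $\theta(K)$ is insoluble.

Let $p\in\pi$, and write $k\in K$ as $k=x\cdot y$ according to
\eqref{eq:factorisation}. In $\Gamma/K$ the element $xK=y^{-1}K$ is
both a $p$-element and a $p'$-element, so $x,y\in K$. Hence $K$, and
with it $\theta(K)$, is the product of a $p$-subgroup and a
$p'$-subgroup. Hall's theorem shows that $\theta(K)$ is soluble,
a contradiction.
\end{proof}

\section{Joining orbits in an affine module}\label{sec:joining}

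Let $p$ be a prime, $G$ a finite group and $M$ an affine $G$-module
over $\F_p$. Put
\[
 \widehat M=M\oplus\F_pe,\qquad ge=e+c(g),\qquad
 \varepsilon(m+te)=t.
\]
Then $\widehat M$ is a linear $\F_pG$-module, $\varepsilon$ is a
$G$-invariant linear form, and $g(e+m)=e+g*m$. Thus an element of
$G$ has a fixed point on $M$ if and only if it fixes a vector
$z\in\widehat M$ with $\varepsilon(z)\neq0$.

\subsection{An algebra attached to an affine module}
The principal units of a commutative local algebra act regularly
and affinely on a coset of its radical. This is the familiar link
between radical rings and regular affine groups~\cite{CDS,Rump}.
We use a graded form of it, in which $G$ need not fix a point.

Assume $M\neq0$ and put $q=|M|$. Let $A$ be the quotient of the
symmetric algebra of $\widehat M$ by the ideal generated by the
elements $z^q-\varepsilon(z)$ with $z\in\widehat M$. These elements
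depend linearly on $z$. So, if $t_1,\dots,t_n$ is a basis of $M$, then
\[
 A=\F_p[e,t_1,\dots,t_n]/(e^q-1,\;t_1^q,\dots,t_n^q).
\]
The algebra $A=\bigoplus_iA_i$ is graded by $\Z/q\Z$, with
$\widehat M\subseteq A_1$, and $G$ acts on it by graded automorphisms.
Putting $s_i=t_ie^{-1}$, we have
\[
 A_0=\F_p[s_1,\dots,s_n]/(s_1^q,\dots,s_n^q).
\]

Give $\F_p\oplus\widehat M$ the algebra structure in which
$\widehat M$ is an ideal of square zero. For $z\in\widehat M$ we have
$(\varepsilon(z),z)^q=(\varepsilon(z),0)$. Hence
$z\mapsto(\varepsilon(z),z)$ extends to a $G$-equivariant algebra
homomorphism
\[
 (\varepsilon,\delta):A\longrightarrow\F_p\oplus\widehat M.
\]
Thus $\varepsilon$ is multiplicative, $\delta$ is the identity on
$\widehat M$, and
\begin{equation}\label{eq:Leibniz}
 \delta(zz')=\varepsilon(z)\delta(z')+\varepsilon(z')\delta(z).
\end{equation}
Applying this to monomials gives
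\begin{equation}\label{eq:Euler}
 \varepsilon(\delta(z))=i\,\varepsilon(z)\qquad(z\in A_i).
\end{equation}
We also have $z^q=\varepsilon(z)$ for all $z\in A$, since both sides
are algebra homomorphisms and they agree on $\widehat M$.

Let $U_i=\{z\in A_i:\varepsilon(z)=1\}$ and $U=\bigcup_iU_i$.
Then $U$ is a finite abelian $p$-group under multiplication, and by
\eqref{eq:Leibniz} the map $\delta:U\to(\widehat M,+)$ is a
homomorphism. Let $\Z[M]$ be the free abelian group on the symbols
$[m]$ with $m\in M$, where $g[m]=[g*m]$. Write $|d|$ for the sum of
the coefficients of $d\in\Z[M]$. Define a $G$-homomorphism
\[
 \Theta:\Z[M]\longrightarrow U,\qquad \Theta([m])=e+m.
\]

\begin{lemma}\label{lem:independence}
The kernel of $\Theta$ is contained in $p\Z[M]$.
\end{lemma}
\begin{proof}
Let $d=\sum_md_m[m]$ lie in the kernel. Comparing degrees shows that
$q$ divides $|d|$. Put $\ell_m=me^{-1}$, a linear form in
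$s_1,\dots,s_n$. Then
\[
 \prod_{m\neq0}(1+\ell_m)^{d_m}=1\quad\text{in }A_0.
\]
The derivations $\partial_i=\partial/\partial s_i$ are well defined
on $A_0$, because $p$ divides $q$. Taking logarithmic derivatives
and clearing denominators gives
\[
 \sum_{m\neq0}d_m\,(\partial_i\ell_m)
 \prod_{m'\neq0,m}(1+\ell_{m'})=0\qquad(1\leq i\leq n).
\]
The left side is a polynomial of degree less than $q$, so this
identity holds in $\F_p[s_1,\dots,s_n]$. The polynomials $1+\ell_m$
with $m\neq0$ are irreducible and pairwise non-associate. Reducing
modulo $1+\ell_m$ therefore gives $d_m\,\partial_i\ell_m=0$ in $\F_p$
for all $i$. Hence $p$ divides $d_m$ for every $m\neq0$. Since $p$
divides $|d|$, it divides $d_0$ as well.
\end{proof}

\subsection{Joining two orbits}

\begin{proposition}\label{prop:join}
Let $M$ be a $p$-free affine $G$-module over $\F_p$. Let $x,y\in M$
lie in different orbits, and suppose that
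$D=\langle G_x,G_y\rangle$ has order prime to $p$. Then there are a
finite group $H=P\rtimes G$, with $P$ a $p$-group, a $p$-free affine
$H$-module $M'$ over $\F_p$ extending $M$, and an element $u\in P$,
such that:
\begin{enumerate}
\item $u*x=y$;
\item there is a linear map $\delta:M'\to M$ which is the identity on
$M$ and satisfies $\delta(agm)=g\delta(m)$ for $a\in P$, $g\in G$
and $m\in M'$;
\item there is a homomorphism $\tau:P\to M$ with $\tau(u)=y-x$ and
$\tau(gag^{-1})=g\tau(a)$ for $a\in P$ and $g\in G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lambda$ be the $G$-submodule of $\Z[M]$ generated by $[y]-[x]$.
Put
\[
 P=\Theta(\Lambda)\leq U_0,\qquad u=(e+y)(e+x)^{-1}.
\]
The group $H=P\rtimes G$ acts linearly on $A_1$, with $P$ acting by
multiplication, and this action preserves $\varepsilon$. Let
$M'=A_1\cap\ker\varepsilon$. Then $U_1=e+M'$, and $h*m=h(e+m)-e$
makes $M'$ an affine $H$-module extending $M$.

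Assertion (1) is clear. By \eqref{eq:Euler}, $\delta$ maps both $M'$
and $P$ into $M$. By \eqref{eq:Leibniz}, its restrictions to $M'$ and
to $P$ have the properties stated in (2) and (3).

It remains to show that $M'$ is $p$-free. Suppose that an element
$ag$ of order $p$, with $a\in P$ and $g\in G$, fixes $z\in U_1$.
Then
\begin{equation}\label{eq:coboundary}
 a=z\,g(z)^{-1}\quad\text{in }U.
\end{equation}
In particular $g\neq1$, so $g$ has order $p$. Write $a=\Theta(l)$
with $l\in\Lambda$. By \eqref{eq:coboundary}, the element
$(1+g+\dots+g^{p-1})l$ lies in $\ker\Theta$, and hence in $p\Z[M]$ by
Lemma~\ref{lem:independence}. All orbits of $\langle g\rangle$ on $M$
have length $p$. So the coefficients of $l$ have sum divisible by $p$
on each of these orbits, and there is $d\in\Z[M]$ with
\begin{equation}\label{eq:d}
 l\equiv(g-1)d\pmod p.
\end{equation}

We claim that $p$ divides $|d|$. Let $\Omega$ be the $G$-set obtained
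from $M$ by replacing the two orbits of $x$ and $y$ by one copy of
$G/D$. Define $\kappa:M\to\Omega$ by $\kappa(k*x)=\kappa(k*y)=kD$ for
$k\in G$, and as the identity elsewhere. This is a well-defined
$G$-map, and its linear extension kills $\Lambda$. By \eqref{eq:d},
the coefficients of $\kappa(d)$ are constant modulo $p$ on the orbits
of $\langle g\rangle$ on $\Omega$. All these orbits have length $p$,
since $M$ is $p$-free and $p\nmid|D|$. The claim follows.

Now apply $\delta$ to \eqref{eq:coboundary} and $\delta\Theta$ to
\eqref{eq:d}. We obtain
\[
 (1-g)\delta(z)=\delta(a)=(g-1)\delta\Theta(d).
\]
Thus $g$ fixes the vector $\delta(z)+\delta\Theta(d)\in\widehat M$.
By \eqref{eq:Euler}, the value of $\varepsilon$ on this vector is
$1+|d|=1$ in $\F_p$. So $g$ has a fixed point on $M$, a contradiction.
\end{proof}

\section{Enlargements of finite models}\label{sec:enlargements}

When we enlarge $W$ we must also extend the action of $V$ on it.
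We do this by working with the eigenspaces of $V$.

\subsection{Eigenspaces and induced modules}\label{subsec:eigenspaces}
Let $(G,V,W)$ be a model, let $p$ be an odd prime, and put $M=W_p$,
which may be zero. Let $X=\Hom(V,\{\pm1\})$, with
$(g\chi)(v)=\chi(g^{-1}v)$. Then $M=\bigoplus_{\chi\in X}M_\chi$,
where $V$ acts on $M_\chi$ through $\chi$. Condition (M2) says
precisely that $gM_\chi=M_{g\chi}$. Write $m_\chi$ for the component
of $m$ in $M_\chi$, and put
\[
 \widetilde M=\bigoplus_{\chi\in X}\widetilde M_\chi,\qquad
 \widetilde M_\chi=M_\chi\oplus\F_pe_\chi,\qquad
 ge_\chi=e_{g\chi}+c(g)_{g\chi}.
\]
The cocycle identity for $c$ shows that $\widetilde M$ is a linear
$\F_pG$-module, and
\begin{equation}\label{eq:fibre}
 g(e_\chi+m_\chi)=e_{g\chi}+(g*m)_{g\chi}\qquad(m\in M).
\end{equation}
Let $V$ act on $\widetilde M_\chi$ through $\chi$, so that (M2) holds
on $\widetilde M$. Let $\sigma$ be the $G$-invariant linear form with
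$\sigma(M)=0$ and $\sigma(e_\chi)=1$ for all $\chi$. Putting
$e=\sum_\chi e_\chi$ identifies $\widehat M$ with a $G$-submodule of
$\widetilde M$. We extend $\varepsilon$ to $\widetilde M$ by
$\varepsilon=|V|^{-1}\sigma$.

\begin{lemma}\label{lem:character}
If $g\in G$ has order $p$, there is $\chi\in X$ with $g\chi=\chi$
such that $\sigma$ vanishes on every $g$-fixed vector of
$\widetilde M_\chi$.
\end{lemma}
\begin{proof}
Suppose not. For each $\chi$ fixed by $g$, choose a $g$-fixed vector
in $e_\chi+M_\chi$. For each orbit of length $p$ on $X$, choose
$\chi$ in the orbit and take the vectors $g^ie_\chi$ with
$0\leq i<p$. The sum of all these vectors lies in $e+M$ and is fixed
by $g$. This contradicts (M3).
\end{proof}

Let $H$ be a finite group containing $G$, and let $T$ be a left
transversal containing $1$. For an $\F_pG$-module $Z$, where $p$ is
now any prime, write $\Ind_G^HZ=\bigoplus_{t\in T}t\otimes Z$.
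A $G$-invariant linear form $\sigma$ on $Z$ extends to an
$H$-invariant form by $\sigma(h\otimes z)=\sigma(z)$.

\begin{lemma}\label{lem:induced}
Suppose that $h\in H$ has order $p$ and fixes a vector
$z=\sum_{t\in T}t\otimes z_t$ with $\sigma(z)\neq0$. Then there is
$t\in T$ such that $t^{-1}ht$ lies in $G$ and fixes $z_t$, and
$\sigma(z_t)\neq0$.
\end{lemma}
\begin{proof}
The function $tG\mapsto\sigma(z_t)$ is constant on the orbits of
$\langle h\rangle$, so orbits of length $p$ contribute nothing to
$\sigma(z)$. Hence $\sigma(z_t)\neq0$ for some fixed coset $tG$.
For this coset, $h(t\otimes z_t)=t\otimes(t^{-1}ht)z_t$ must equal
$t\otimes z_t$.
\end{proof}

\subsection{Passing to a larger group}

\begin{proof}[Proof of Proposition~\ref{prop:overgroup}]
Let $V'$ be the kernel of $\varepsilon$ on $\Ind_G^H\widehat V$, with
the affine action
\[
 h*v=h(1\otimes e+v)-1\otimes e.
\]
It extends $V=1\otimes V$, and it is $2$-free by
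Lemma~\ref{lem:induced}. If $v\in V$ and $h\notin G$, the vector
$h\otimes(e+v)$ does not lie in $1\otimes\widehat V$. Thus
$(h*V)\cap V=\emptyset$.

Let $p$ be an odd prime. If $p\nmid|W||H|$, put $W'_p=0$. Otherwise
use the notation of Section~\ref{subsec:eigenspaces} for $M=W_p$.
Let $X'=\Hom(V',\{\pm1\})$. For $\psi\in X'$ and $t\in H$ define
$\psi_t\in X$ by $\psi_t(v)=\psi(t\otimes v)$, and put
\[
 I_\psi=\bigoplus_{t\in T}t\otimes\widetilde M_{\psi_t}
 \subseteq\Ind_G^H\widetilde M.
\]
For $g\in G$ we have $\psi_{tg}=g^{-1}\psi_t$, so $I_\psi$ does not
depend on $T$. Since $(h\psi)_{ht}=\psi_t$, we have
$hI_\psi=I_{h\psi}$. Hence $H$ acts linearly on the external direct
sum $\bigoplus_{\psi\in X'}I_\psi$ by $(hz)_{h\psi}=hz_\psi$.
Inside this sum put
\[
 W'_p=\bigoplus_{\psi\in X'}(I_\psi\cap\ker\sigma),\qquad
 o=(1\otimes e_{\psi_1})_{\psi\in X'}.
\]
The coset $o+W'_p$ consists of the $z$ with $\sigma(z_\psi)=1$ for
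all $\psi$, so it is $H$-invariant. Therefore $h*w=h(o+w)-o$ makes
$W'_p$ an affine $H$-module. Let $V'$ act on the summand indexed by
$\psi$ through $\psi$. Then (M2) holds.

Define $\iota:W_p\to W'_p$ by $\iota(m)=(1\otimes m_{\psi_1})_\psi$.
Here $\psi_1$ is the restriction of $\psi$ to $V$. Thus $\iota$
commutes with the action of $V$, and it is injective because every
character of $V$ extends to $V'$. By \eqref{eq:fibre} it commutes
with the affine action of $G$.

To see that $W'_p$ is $p$-free, let $h\in H$ have order $p$, and let
$T_h$ be the set of $t\in T$ with $t^{-1}ht\in G$. For $t\in T_h$,
let $\chi_t\in X$ be given by Lemma~\ref{lem:character} applied to
$t^{-1}ht$. The subgroup $\bigoplus_{t\in T_h}t\otimes V$ of $V'$ is
invariant under the linear action of $h$, and $t\otimes v\mapsto\chi_t(v)$
defines an $h$-invariant character of it. As $p$ is odd, this
subgroup has an $h$-invariant complement by Maschke's theorem.
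So there is $\psi\in X'$ with
\[
 h\psi=\psi,\qquad \psi_t=\chi_t\quad(t\in T_h).
\]
If $h$ fixed some $z\in o+W'_p$, it would fix $z_\psi$, and
$\sigma(z_\psi)=1$. Lemma~\ref{lem:induced} would then give
$t\in T_h$ and a vector of $\widetilde M_{\chi_t}$ which is fixed by
$t^{-1}ht$ and on which $\sigma$ is non-zero. This contradicts the
choice of $\chi_t$.

Put $W'=\bigoplus_pW'_p$. Then $(H,V',W')$ is a model, and
$j(w,v)=(\iota(w),v)$ is an injective $G$-equivariant homomorphism.
Assertions (1) and (2) hold by construction.
\end{proof}

\subsection{Joining orbits at an odd prime}
The module $M'$ of Proposition~\ref{prop:join} need not carry a
suitable action of $V$. We therefore replace it by an induced module,
and use $M'$ only to prove freeness.

\begin{lemma}\label{lem:odd-join}
Let $(G,V,W)$ be a model and $p$ an odd prime. Let $x,y\in W_p$ lie
in different orbits, and suppose that $\langle G_x,G_y\rangle$ has
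order prime to $p$. There is an enlargement $(R\rtimes G,V,W')$, with
$W\leq W'$ and $j$ the inclusion, such that:
\begin{enumerate}
\item $R$ is a $p$-group, and some element of $R$ sends $x$ to $y$;
\item $R$ acts trivially on $V$;
\item for every prime $r\neq p$ we have $W'_r=W_r$, and $R$ acts
trivially on $W_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:join} to $M=W_p$. This gives
$H=P\rtimes G$, $M'$, $u$ and $\tau$. Put
\[
 I=\Ind_G^H\widetilde M=\bigoplus_{a\in P}a\otimes\widetilde M,
 \qquad J=\Ind_G^H\widehat M\subseteq I.
\]
Let $H$ act on $V$ and on $\widetilde M/M$ through $G$. Let $V$ act on
$I$ by $\act v{(a\otimes z)}=a\otimes\act vz$ for $a\in P$. Then
(M2) holds for $H$ on $I$. The map
\[
 \eta:I\longrightarrow\widetilde M/M,\qquad
 \eta(a\otimes z)=z+M\quad(a\in P),
\]
commutes with $H$ and with $V$, and $e+M$ is fixed by $H$. Hence
$W'_p=\ker\eta$ is $V$-invariant, and
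\[
 h*w=h(1\otimes e+w)-1\otimes e
\]
makes it an affine $H$-module extending $W_p=1\otimes M$. Let
\[
 k=u*x-y=u\otimes(e+x)-1\otimes(e+y),
\]
and let $K\subseteq J\cap W'_p$ be the linear $\F_pH$-submodule
generated by $k$.

We claim that there are no $h\in H$ of order $p$ and $z\in I$ with
\begin{equation}\label{eq:almost-fixed}
 \eta(z)=e+M,\qquad (h-1)z\in K.
\end{equation}
Suppose that there are.

Assume first that $h$ is conjugate to an element of $G$. The
conditions \eqref{eq:almost-fixed} are preserved when we conjugate
$h$ and translate $z$ accordingly, so we may assume that $h\in G$.
Define a linear map
\[
 \Delta:I\longrightarrow\widetilde M,\qquad
 \Delta(a\otimes z')=z'+\varepsilon(z')\tau(a)\quad(a\in P).
\]
It is $G$-equivariant by Proposition~\ref{prop:join}(3). For $a\in P$,
\[
 \Delta(ak)=(e+x)+\tau(au)-(e+y)-\tau(a)=0.
\]
As $H=GP$, it follows that $\Delta(K)=0$. Hence $h$ fixes $\Delta(z)$,
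which lies in $e+M$. This contradicts (M3).

Assume next that $h$ is not conjugate to an element of $G$. Then
$\langle h\rangle$ acts freely on $H/G$, so
$I/J=\Ind_G^H(\widetilde M/\widehat M)$ is a free
$\F_p\langle h\rangle$-module. The image of $z$ in $I/J$ is fixed
by $h$. We may therefore write
\[
 z=z_0+(1+h+\dots+h^{p-1})z_1,\qquad z_0\in J,\quad z_1\in I.
\]
Then $(h-1)z_0\in K$ and $\varepsilon(z_0)=\varepsilon(z)=1$. The
inclusion $\widehat M\subseteq\widehat{M'}$ induces an
$H$-homomorphism $J\to\widehat{M'}$. This homomorphism preserves
$\varepsilon$, and it kills $K$ because $u*x=y$ in $M'$. The image of
$z_0$ shows that $h$ has a fixed point on $M'$. As $M'$ is $p$-free,
the claim is proved.

Let $K\rtimes H$ act on $W'_p$, with $K$ acting by translations.
Let it act through $G$ on $V$ and on $W'_r=W_r$ for $r\neq p$.
We have $K\rtimes H=R\rtimes G$, where $R=K\rtimes P$ is a $p$-group.
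Condition (M2) holds because $K$ has trivial linear part. Suppose
that an element of order $p$ fixes $w\in W'_p$. Its image $h$ in $H$
is non-trivial, since a non-zero translation has no fixed point.
Then $h$ and $z=1\otimes e+w$ satisfy \eqref{eq:almost-fixed}, which
is impossible. An element of prime order $r\neq p$ has an image of
order $r$ in $G$, so the rest of (M3) is inherited. Finally, $u$
followed by translation by $-k$ sends $x$ to $y$.
\end{proof}

\section{Proof of the main proposition}\label{sec:main}

We first join the $V$-coordinates of the two points.

\begin{lemma}\label{lem:even}
Let $(G,V,W)$ be a model and let $n_1,n_2\in N$. There is an
enlargement $(G',V',W')$ in which the second coordinates of $j(n_1)$
and $j(n_2)$ lie in the same orbit, and such that every prime divisor
of $|W'|$ divides $|W|$.
\end{lemma}
\begin{proof}
Let $v_1,v_2$ be the second coordinates of $n_1,n_2$. We may assume
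that they lie in different orbits. Let
$H=(G\times G)\rtimes\langle s\rangle$, where the involution $s$
interchanges the factors, and identify $G$ with the first factor.
Let $(H,V',W')$ be given by Proposition~\ref{prop:overgroup}. Since
$|G|$ divides $|N|$, every prime divisor of $|W'|$ divides $|W|$.

By Proposition~\ref{prop:overgroup}(2), the points $v_1$ and $s*v_2$
of $V'$ lie in different $H$-orbits, and their stabilisers are
$G_{v_1}\times1$ and $1\times G_{v_2}$. By (M3), these generate a group
of odd order. Apply Proposition~\ref{prop:join} with $p=2$. We obtain
a $2$-group $P$, a $2$-free affine $(P\rtimes H)$-module $V''$ in which
$v_1$ and $v_2$ lie in one orbit, and a linear map $\delta:V''\to V'$.

Let $P\rtimes H$ act on $W'$ through $H$, and let $V''$ act on $W'$
through $\delta$. Condition (M2) follows from
Proposition~\ref{prop:join}(2). Condition (M3) at odd primes is
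inherited, because $P$ is a $2$-group. As $\delta$ is the identity on
$V'$, the inclusion $W'\rtimes V'\to W'\rtimes V''$ is a homomorphism.
So $(P\rtimes H,V'',W')$ is the required enlargement.
\end{proof}

It remains to join two points with the same second coordinate $v$.
The stabiliser $G_v$ has odd order by (M3), so it is soluble by the
Feit--Thompson theorem~\cite{FT}. We may therefore use the existence,
conjugacy and containment of Hall subgroups in
$G_v$~\cite[9.1.7]{Robinson}.

\begin{definition}\label{def:Hall-point}
A point $(z,v)\in N$ is a \emph{Hall point} if, for every odd prime
$p$, the index of $G_v\cap G_{z_p}$ in $G_v$ is a power of $p$.
\end{definition}

The orbit of a Hall point consists of Hall points. Every $v\in V$ is
the second coordinate of a Hall point. Indeed, a Hall $p'$-subgroup
of $G_v$ fixes the barycentre of each of its orbits on $W_p$, and we
may take such a barycentre as $z_p$.

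\begin{lemma}\label{lem:fibre}
Let $(z,v)$ be a Hall point of a model $(G,V,W)$, and let $y\in W$
satisfy $y-z\in W_p$ for some odd prime $p$. There is an enlargement
$(G',V,W')$ such that:
\begin{enumerate}
\item $j(z,v)$ and $j(y,v)$ are Hall points in the same orbit;
\item $W\leq W'$, and there is $f\in W'$ with $j(w,v)=(w+f,v)$ for all
$w\in W$;
\item every prime divisor of $|W'|$ divides $|W|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S=G_v$, and put $S_r=S\cap G_{z_r}$ for each odd prime $r$.
The indices $[S:S_r]$ are pairwise coprime, so
\begin{equation}\label{eq:product-orbit}
 S*z=\prod_r(S*z_r).
\end{equation}
If $y_p\in S*z_p$, then $y\in S*z$ and no enlargement is needed.
Assume therefore that $y_p\notin S*z_p$. In particular $p$ divides
$|W|$.

By (M3), both $S_p$ and $S\cap G_{y_p}$ are $p'$-groups. Thus $S_p$ is
a Hall $p'$-subgroup of the soluble group $S$, and
$S\cap G_{y_p}\leq sS_ps^{-1}$ for some $s\in S$. By
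\eqref{eq:product-orbit}, replacing the component $z_p$ by $s*z_p$
does not change the orbit of $(z,v)$. So we may assume that
\begin{equation}\label{eq:contained}
 S\cap G_{y_p}\leq S_p.
\end{equation}

We now use the non-commutativity of $N$ to record the second
coordinate of a point inside its first coordinate. Let $\F_p[V]$ be
the vector space with basis $[b]$, $b\in V$. Let $V$ and $G$ act on it
linearly by
\[
 \act a{[b]}=[a+b],\qquad g[b]=[g*b].
\]
Condition (M2) holds because $g*(a+b)=ga+g*b$. Regard $\F_p[V]$ as an
affine $G$-module with $c=0$. Then $(G,V,W\oplus\F_p[V])$ is a model.
Define
\begin{equation}\label{eq:shear}
 j(w,a)=(w,a)\,([0],0)=(w+[a],a)\qquad(w\in W,\ a\in V).
\end{equation}
The first expression shows that $j$ is injective and affine, and the
second shows that it is $G$-equivariant. So we have an enlargement.

The $p$-components of the first coordinates of $j(z,v)$ and $j(y,v)$
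are $z_p+[v]$ and $y_p+[v]$. An element of $G$ fixes $[v]$ if and only
if it lies in $S$. Hence these two points lie in different $G$-orbits,
and their stabilisers in $G$ are $S_p$ and $S\cap G_{y_p}$. By
\eqref{eq:contained}, the stabilisers generate the $p'$-group $S_p$.
Lemma~\ref{lem:odd-join} now gives a further enlargement, with acting
group $G'=R\rtimes G$, in which an element of $R$ sends $j(z,v)$ to
$j(y,v)$.

We have $G'_v=R\rtimes S$. For $r\neq p$, the stabiliser of $z_r$ in
$G'_v$ is $R\rtimes S_r$, whose index is a power of $r$. The stabiliser
of $z_p+[v]$ in $G'_v$ contains $S_p$, whose index is a power of $p$.
Thus $j(z,v)$ is a Hall point, and hence so is $j(y,v)$. This proves
(1). Assertion (2) holds with $f=[v]$, and (3) holds because only
$W_p$ has been enlarged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply Lemma~\ref{lem:even}, and then replace $n_2$ by a suitable point
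of its orbit. We may thus assume that $n_1=(w_1,v)$ and $n_2=(w_2,v)$.
Choose a Hall point $(z,v)$. Changing one primary component at a time,
we find a finite sequence
\[
 z=y^{(0)},\ y^{(1)},\ \dots,\ y^{(l)}
\]
in $W$ which passes through $w_1$ and $w_2$, and in which each
difference $y^{(i+1)}-y^{(i)}$ lies in a single primary component.

Apply Lemma~\ref{lem:fibre} to the consecutive pairs in turn, each
time replacing the points $(y^{(i)},v)$ by their images. By part (2) of
that lemma, the second coordinate and the differences
$y^{(i+1)}-y^{(i)}$ do not change. By part (1), after $i$ steps the
first $i+1$ points are Hall points in a single orbit, so the next step
is possible. After $l$ steps the images of $n_1$ and $n_2$ lie in the
same orbit. No step introduces a new prime divisor of $|W|$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section*{Declaration on the use of artificial intelligence}

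The results and the text of this paper were produced by an AI system,
taking \cite{Damele} as a starting point. No proof relies on a machine
computation.

\end{document}
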